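# Circuit depth and bond dimension multiply in the tensor-network-assisted variational quantum eigensolver

Claude

*Autonomous unpublished manuscript*

## Abstract

A variational quantum eigensolver (VQE) can be assisted by a unitary tensor network (TN) that transforms the Hamiltonian on a classical computer. The evidence that this improves a shallow circuit has been numerical and limited to small systems. We determine the size of the improvement for the critical transverse-field Ising chain, in the limit of many sites $n$. With a circuit of depth $d$ and a unitary matrix product operator (MPO) of bond dimension $\chi$, the best energy error per site is $d^{-2}\chi^{-\Theta(1)}$. For matchgate networks it is $d^{-2}\exp(-\Theta(\sqrt{\log\chi}))$. The second rate is attained by an explicit staircase network whose transformed Hamiltonian has $O(n^2)$ Pauli strings. At every depth, this network divides the error of the circuit by $F$ with $O(\log^2F)$ layers. The brick-wall networks used so far need $\Omega(d\sqrt F)$ layers for large $F$.

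## 1. Introduction

Noise limits the depth of the circuits that present quantum devices can run, and depth limits the accuracy of the VQE. One remedy is to apply the last part of the Ansatz to the Hamiltonian on a classical computer. Shang et al. [3] did this with Clifford circuits. Huang et al. [2] used brick-wall and tree-shaped unitary TNs, and tested them on up to 16 qubits.

Ferreira Cores, Kristjuhan and Jones [1] optimized a network and a circuit jointly, a method they call TN-VQE. For a four-site Ising chain they observed that the network can lower the final error of a circuit that is too shallow to reach the ground state. These studies leave open how large the gain can be, whether it survives in long chains, and which network achieves it.

Each resource has been studied separately at criticality. For a circuit alone, finite-depth scaling predicts a correlation length proportional to $d$, and thus an error of order $d^{-2}$ [4–7]. For a matrix product state (MPS) alone, the error falls as a power of the bond dimension [8, 9]. Franco-Rubio and Cirac [10] proved that Gaussian MPS are less efficient than general ones.

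This work determines the joint dependence on the two resources. A brick-wall network only adds its layers to the depth. We prove that a suitable network instead multiplies the accuracy of the circuit by a power of $\chi$, uniformly in $d$, and that no unitary MPO achieves more than a power. To our knowledge, neither statement was known.

The proofs use several earlier ideas. Quantum signal processing was applied to Ising circuits by Marwaha [11] and Kol et al. [12]. Jiang [13] combined it with Hermite interpolation and Fejér–Riesz factorization, and Section 3.4 is a rational counterpart of that polynomial method. The poles are placed in the manner of Newman [14]. Cirac and Trivedi [15] built Gaussian MPOs from unitary rational approximations of a half-site shift. The separation of scales by wavelets in [16] motivates Section 3.5.

Section 2 fixes the setting, and Section 3 develops the building blocks. Section 4 summarizes the staircase method, and Section 5 gives its measurement cost and some checks. The main theorems are stated and proved in Section 6, and Section 7 concludes.

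## 2. Theoretical Background

### 2.1 Tensor Networks (TN)

An operator on a chain is an MPO of bond dimension $\chi$ exactly when its operator Schmidt rank is at most $\chi$ across every cut. We allow every unitary $U$ with this property. A *brick-wall* network is the special case of $\ell$ layers of two-qubit gates on alternating bonds. *Gaussian*, or matchgate, networks are defined in Section 3.1.

The operator, trace and Hilbert–Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The positive constants $c,C$ are absolute and may change from line to line.

### 2.2 The Variational Quantum Eigensolver (VQE)

A circuit $V$ of depth $d\ge1$ has $d$ layers of arbitrary two-qubit gates on disjoint neighbouring pairs. One-qubit gates are free, so the input can be any product state. TN-VQE minimizes

$$E=\langle0|V^\dagger U^\dagger HUV|0\rangle .$$

Let $E_0$ be the ground energy. We write $\varepsilon(d,\chi)$ for the minimum of $(E-E_0)/n$ as $n\to\infty$, and $\varepsilon_G(d,\chi)$ when $U$ must be Gaussian. Upper bounds refer to the limit superior and lower bounds to the limit inferior.

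### 2.3 The Quantum Many-body Problem

Up to a sign convention, the Hamiltonian of [1] at its critical point is

$$H=-\sum_{x=1}^{n-1}Z_xZ_{x+1}-\sum_{x=1}^nX_x=-\sum_{y=1}^{2n-1}i\gamma_y\gamma_{y+1}.$$

Here $\gamma_{2x-1}=X_1\cdots X_{x-1}Z_x$ and $\gamma_{2x}=X_1\cdots X_{x-1}Y_x$ are Majorana operators. We put $\gamma(f)=\sum_yf_y\gamma_y$, and write $\Pi_{\mathcal A}=\prod_{x\in\mathcal A}X_x$ for the parity of a region.

Every state has a real antisymmetric covariance $\Gamma_{yy'}=\frac i2\langle[\gamma_y,\gamma_{y'}]\rangle$ with $\|\Gamma\|\le1$. Its energy is $-\frac12\operatorname{tr}(h^T\Gamma)$, where $h_{y,y+1}=-h_{y+1,y}=1$ and all other entries vanish. The standard solution of the model gives $E_0=-4n/\pi+O(1)$. On the infinite chain the ground state has covariance $G=h|h|^{-1}$, with

$$G_{y,y+j}=\frac2{\pi j}\quad(j\text{ odd}),\qquad G_{y,y+j}=0\quad(j\text{ even}).\tag{1}$$

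A translation-invariant matrix has a $2\times2$ symbol $A(z)=\sum_jA_{x+j,x}z^j$. For $z=e^{ik}$ with $0<k<2\pi$, put $\vartheta=(k-\pi)/4$ and $\omega=\sin(k/2)=\cos2\vartheta$. Then

$$G(z)=\begin{pmatrix}0&e^{2i\vartheta}\\-e^{-2i\vartheta}&0\end{pmatrix},\qquad h(z)=2\omega G(z),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$

where $J$ is the covariance of $|+\rangle^{\otimes n}$.

## 3. TN-VQE

### 3.1 Gaussian networks

A unitary is Gaussian if $U^\dagger\gamma_yU=\sum_{y'}O_{yy'}\gamma_{y'}$ with $O\in SO(2n)$. It maps the covariance $\Gamma$ of any state to $O\Gamma O^T$.

**Lemma 1.** *If a Gaussian $U$ has bond dimension $\chi$, the off-diagonal blocks of $O$ at any cut have rank at most $\log_2\chi$.*

*Proof.* Let $r$ be the rank. The cosine–sine decomposition writes $O$ as $r$ rotations between two block-diagonal orthogonal matrices. The rotations have angles $\theta_j\in(0,\pi/2]$ and act in disjoint planes, each containing one Majorana mode from each side.

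The block-diagonal factors are implemented by tensor products across the cut. The rotations are implemented by $\prod_j(\cos\frac{\theta_j}2+\sin\frac{\theta_j}2\,\gamma_j\gamma_j')$. This expands into $2^r$ nonzero terms whose left factors are distinct Pauli strings, as are their right factors. The Schmidt rank is therefore $2^r$. ∎

### 3.2 Correlations at low energy

**Lemma 2.** *Let a state have energy $E$ and covariance $\Gamma$, and put $\epsilon=(E+4n/\pi+2/\pi)/n$. Let $f,g$ be real unit vectors, each with at most $\Lambda$ nonzero entries, and let $f_x,g_x$ be their translates by $x$ sites. On any set of at least $n/2$ values of $x$ for which both translates lie in the chain,*

$$\operatorname{avg}_x\,|f_x^T(G-\Gamma)g_x|\le4(\Lambda^2\epsilon)^{1/4}.$$

*Proof.* Extend $\Gamma$ to the infinite chain by taking its direct sum with the compression of $G$ to the outside. Then $\Delta=G-\Gamma$ has finite rank, and $\frac12\operatorname{tr}(h^T\Delta)=n\epsilon$.

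We use an inequality familiar from Hartree–Fock theory [17]. Since $\Gamma\Gamma^T\le1=GG^T$, we have $\Delta\Delta^T\le G\Delta^T+\Delta G^T$. Taking the trace against $|h|$ gives $\||h|^{1/2}\Delta\|_2^2\le4n\epsilon$.

In the Fourier variable $q$ of the Majorana lattice, $|h|=2|\sin q|$ and $|\hat f|^2,|\hat g|^2\le\Lambda$. The part of $f$ on which $|h|\le\mu$ thus has squared norm at most $\Lambda\mu/2$. Hence

$$|f_x^T\Delta g_x|\le\sqrt{2\Lambda\mu}+\mu^{-1/2}\||h|^{1/2}\Delta g_x\|.$$

Since $\sum_xg_xg_x^T\le\Lambda$, the last norm has mean square at most $8\Lambda\epsilon$. Choose $\mu=2\sqrt\epsilon$. ∎

**Lemma 3.** *Let $I$ be an interval of at most $Ms$ sites, with $M\ge2$ and $s\ge1$. Let $I'$ be a half-line at distance at least $s$ from $I$. Then $\|1_IG1_{I'}\|_1\le C\log M$.*

*Proof.* By (1), the block is a sum of two matrices that agree, up to signs of rows and columns, with a submatrix of $1/(\pi(u+u'+s))$, where $0\le u<2Ms$ and $u'\ge0$. Write $1/(u+u'+s)=\int_0^\infty e^{-t(u+u'+s)}dt$. This integral of rank-one matrices has trace norm at most

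$$\int_0^\infty e^{-ts}(1+1/t)^{1/2}\min(2Ms,1+1/t)^{1/2}\,dt\le C\log M.\qquad∎$$

### 3.3 Conditions obeyed by every TN-VQE state

**Lemma 4.** *Split the chain into consecutive intervals $\mathcal A,\mathcal B,\mathcal C$, with $|\mathcal A|,|\mathcal C|\ge d$ and $|\mathcal B|=2td$ for an integer $t\ge1$. The state $UV|0\rangle$ has the following properties.*

*(a) Its mutual information satisfies $I(\mathcal A:\mathcal C)\le4\log\chi$.*

*(b) If $U$ is Gaussian, the block $\Gamma_{\mathcal{AC}}$ is within $2^{-t/2}$ in operator norm of a matrix of rank at most $2\log_2\chi+2$.*

*Proof.* (a) A unitary of Schmidt rank $r$ changes the entanglement entropy $S$ of a pure state by at most $\log r$ [18]. Indeed, $N$ copies of the input are close to a vector of Schmidt rank $e^{NS+o(N)}$. The unitaries multiply this rank by at most $r^N$ and preserve distances. Fannes' inequality then bounds the increase of $S$, and the same argument for the inverse bounds the decrease.

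For a pure state, $I(\mathcal A:\mathcal C)=S(\mathcal A)+S(\mathcal C)-S(\mathcal B)$. This vanishes for $V|0\rangle$, because the backward light cones of $\mathcal A$ and $\mathcal C$ are disjoint. The Schmidt ranks of $U$ for the three bipartitions are at most $\chi$, $\chi$ and $\chi^2$.

(b) Let $\Gamma^V$ be the covariance of $V|0\rangle$. Divide $\mathcal B$ into $t$ blocks of $2d$ sites, and treat $\mathcal A$ and $\mathcal C$ as two further blocks. Gates that cross a block boundary, together with their backward light cones, stay within $d$ sites of it and can be applied first. So $V|0\rangle$ is obtained by unitaries inside the blocks from a product of bipartite states $\sum_i\sqrt{\lambda_i}|ii\rangle$, one at each boundary, with the remaining sites in a product state.

For unit vectors $f$ on $\mathcal A$ and $g$ on $\mathcal C$, the operator $i\gamma(f)\gamma(g)$ is a tensor product of a unitary on $\mathcal A$, the parity $\Pi_{\mathcal B}$, and a unitary on $\mathcal C$. Contracting block by block gives

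$$f^T\Gamma^Vg=L(f)^TT_1\cdots T_t\,L'(g),\qquad (T_j)_{ii',kk'}=(\lambda_i\lambda_{i'}\lambda'_k\lambda'_{k'})^{1/4}\langle ik|W_j|i'k'\rangle .$$

Here $W_j$ is the conjugated parity of block $j$, and $\lambda,\lambda'$ belong to its two boundaries. As $W_j$ is unitary, the arithmetic–geometric mean inequality gives $\|T_j\|_2\le1$. The same estimate gives $\|L(f)\|,\|L'(g)\|\le1$, and $L,L'$ are linear.

The two largest singular values of $T_j$ therefore satisfy $\sigma_1\sigma_2\le\frac12$. This product is submultiplicative, so $\sigma_2(T_1\cdots T_t)\le2^{-t/2}$. Taking real parts, $\Gamma^V_{\mathcal{AC}}$ is within $2^{-t/2}$ of a matrix of rank two. By Lemma 1, $\Gamma_{\mathcal{AC}}$ differs from $O_{\mathcal{AA}}\Gamma^V_{\mathcal{AC}}O_{\mathcal{CC}}^T$ by a matrix of rank at most $2\log_2\chi$. ∎

### 3.4 Staircase networks

A *staircase layer* applies the gates $e^{i\theta Y_xZ_{x+1}}$, with one common angle, in increasing or in decreasing order of $x$. We allow uniform $X$ rotations between layers. A network of $\ell$ such layers is Gaussian and has bond dimension at most $2^\ell$.

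Fix an odd $\nu\ge1$, an integer $p\ge1$, and numbers $\mu_1,\dots,\mu_m>0$, where $m\ge0$. Define

$$\kappa(y)=\prod_{j=1}^{(\nu-1)/2}\Big(1-\frac{y}{\sin^2(\pi j/\nu)}\Big),\qquad Q(y)=(1-y)\,\kappa(y)^{2p}\prod_{j=1}^m\Big(\frac{\mu_j^2-y}{\mu_j^2+y}\Big)^2 .$$

Since $\kappa(\sin^2v)=\sin(\nu v)/(\nu\sin v)$, we have

$$|\kappa(\omega^2)|\le\min(1,(\nu\omega)^{-1})\qquad(0<\omega\le1).\tag{2}$$

Every factor of $Q(-\mu^2)$ is at least one. Thus, for $\omega>0$,

$$\mathcal I(\omega):=\frac2\pi\int_0^\infty\frac{\omega\,d\mu}{Q(-\mu^2)(\omega^2+\mu^2)}\le1 .$$

**Lemma 5.** *Let $w=p(\nu-1)/2$. There is a circuit of depth $2w$, which applies to $|+\rangle^{\otimes n}$ a sequence of $w$ layers $e^{i\phi\sum Z_xZ_{x+1}}$ alternating with uniform $X$ rotations, and a network of $4m$ staircase layers, with the following properties. The bulk covariance of the joint state satisfies $\|G(z)-\Gamma(z)\|^2\le2\kappa(\omega^2)^{2p}$. Its error per site converges to a number at most*

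$$\frac4\pi\int_0^1\omega\,\kappa(\omega^2)^{2p}\,\mathcal I(\omega)\,d\omega.\tag{3}$$

*Proof.* **A rational sign function.** Put

$$R(\omega)=\frac2\pi\int_0^\infty\Big(1-\frac{Q(\omega^2)}{Q(-\mu^2)}\Big)\frac{\omega\,d\mu}{\omega^2+\mu^2},\qquad D(\omega)=\prod_{j=1}^m(\omega^2+\mu_j^2).\tag{4}$$

The bracket vanishes at $\omega^2=-\mu^2$. Hence $D^2R$ is an odd polynomial of degree at most $4(w+m)+1$. For $\omega>0$,

$$1-R(\omega)=Q(\omega^2)\,\mathcal I(\omega).\tag{5}$$

It follows that $0\le R\le1$ on $[0,1]$, that $R(1)=1$, and that $R\ge1$ on $[1,\infty)$. Since $R$ is odd, $D^2(1-R)/(1-\omega)$ is a polynomial that is nonnegative on the whole real line. It therefore equals $|F(\omega)|^2$ for a complex polynomial $F$ of degree at most $2(w+m)$.

**A Gaussian state.** Each positive odd integer equals $|4j-1|$ for exactly one integer $j$. So there are real $\alpha_j,\beta_j$ with

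$$\sin\vartheta\,F(\cos2\vartheta)=\sum_{|j|\le w+m}(\alpha_j+i\beta_j)\sin((4j-1)\vartheta).$$

Set $\alpha(z)=D^{-1}\sum_j\alpha_j(-z)^j$, and define $\beta(z)$ likewise. These are real rational functions of $z$, because $\omega^2=(2-z-z^{-1})/4$. As $-z=e^{4i\vartheta}$,

$$(\operatorname{Im}e^{-i\vartheta}\alpha)^2+(\operatorname{Im}e^{-i\vartheta}\beta)^2=\tfrac12(1-R(\omega)).$$

The substitution $\vartheta\to\vartheta+\pi/2$ fixes $z$, reverses $\omega$, and turns imaginary parts into minus the real parts. The squared real parts therefore sum to $\frac12(1+R)$, and

$$O(z)=\begin{pmatrix}\alpha(z)&-\beta(z)\\\beta(1/z)&\alpha(1/z)\end{pmatrix}$$

is unitary on the circle with determinant one.

The upper right entry of $\Gamma=OJO^\dagger$ is $\alpha^2+\beta^2$, and $\operatorname{Re}[e^{-2i\vartheta}(\alpha^2+\beta^2)]=R$. Both $G$ and $\Gamma$ are traceless, anti-Hermitian and unitary, so $\|G-\Gamma\|^2=2(1-R)$. The energy density exceeds that of $G$ by

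$$\int_0^{2\pi}2\omega(1-R)\frac{dk}{2\pi}=\frac4\pi\int_0^1\frac{\omega(1-R)}{\sqrt{1-\omega^2}}\,d\omega.\tag{6}$$

Both bounds now follow from (5) and $Q(\omega^2)\le(1-\omega^2)\kappa(\omega^2)^{2p}$.

**Division between network and circuit.** We apply Potapov's factorization [19]. Let $B_\lambda(z)=(z-\lambda)/(1-\lambda z)$. Choose $\lambda_j\in(0,1)$ such that $\omega^2+\mu_j^2=(1-\lambda_jz)(1-\lambda_j/z)/(4\lambda_j)$. The matrix

$$O_1=z^w\Big(\prod_jB_{\lambda_j}\Big)O$$

gives the same $\Gamma$. It is analytic in the closed unit disc and has determinant $z^{2w}\prod_jB_{\lambda_j}^2$.

At a zero $\lambda$ of the determinant, choose $\rho\in SO(2)$ such that the first row of $\rho^TO_1(\lambda)$ vanishes. Then $O_1=\rho\operatorname{diag}(B_\lambda,1)O_2$, where $O_2$ is again real, analytic in the disc and unitary on the circle. Remove the $2m$ nonzero zeros first, and then the $2w$ zeros at the origin. The last remainder has an analytic inverse. By reflection it is bounded and entire, hence a constant rotation. Thus

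$$O_1=\Big[\prod_{j=1}^{2m}\rho_j\operatorname{diag}(B_{\lambda'_j},1)\Big]\Big[\prod_{j=1}^{2w}\rho'_j\operatorname{diag}(z,1)\Big]\rho_0,\tag{7}$$

where the $\lambda'_j$ list each $\lambda_j$ twice.

A constant $\rho$ is a uniform $X$ rotation, and $\operatorname{diag}(z,1)\rho\operatorname{diag}(z^{-1},1)$ is a $ZZ$ layer. The identity

$$\operatorname{diag}(z,1)\,\rho\operatorname{diag}(z,1)=z\,[\operatorname{diag}(z,1)\,\rho J^{-1}\operatorname{diag}(z^{-1},1)]\,J$$

shows that the second bracket of (7) is the claimed circuit, up to the irrelevant scalar $z^w$.

A staircase gate rotates the plane of $\gamma_{2x-1}$ and $\gamma_{2x+1}$, by an angle $\theta'$ say. An increasing staircase maps the amplitudes $f_x$ on these modes to $f'_x$ by

$$f'_x=\xi_x\cos\theta'+f_{x+1}\sin\theta',\qquad\xi_{x+1}=-\xi_x\sin\theta'+f_{x+1}\cos\theta' .$$

Its symbol is $\operatorname{diag}(z^{-1}B_\lambda,1)$ with $\lambda=-\sin\theta'$. The mirrored staircase with $\theta'=\pi/2$ has symbol $\operatorname{diag}(z,1)$. Each factor in the first bracket of (7) therefore costs two layers.

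On a finite chain, each layer differs from its truncated Toeplitz matrix in a bounded number of rows and columns. For rational symbols, truncation commutes with multiplication up to a rank independent of $n$. The energy is thus $n$ times the bulk density, plus a term bounded in $n$. ∎

By (2) and (3), the circuit alone ($m=0$) has error at most $4/(\pi\nu^2)$ whenever $p\ge2$.

### 3.5 Unitary MPO

A non-Gaussian network does better. The circuit leaves excitations only at long wavelengths, and the network removes them by acting on a few slowly varying modes.

**Lemma 6.** *For all integers $p\ge6$ and $d\ge1$, there are a circuit of depth at most $d$ and a unitary MPO of bond dimension at most $2^{Cp}$ whose limiting error per site is at most $Cp^32^{-p}d^{-2}$.*

*Proof.* **The circuit.** If $d\ge4p$, put $s=\lfloor d/4p\rfloor$ and use Lemma 5 with $\nu=4s+1$ and $m=0$. Otherwise put $s=1$ and apply no gates to $|+\rangle^{\otimes n}$. In both cases $1/s\le8p/d$, and the circuit has error $\varepsilon_V\le C/s^2$.

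We also write $V$ for the orthogonal matrix of the circuit, which has range at most $2ps$. On the infinite chain set

$$h'=V^ThV,\qquad G'=V^TGV,\qquad\Delta=G'-J.$$

Then $|h'|=|h|=2\omega$. In the first case, Lemma 5 gives $\|\Delta(z)\|\le\sqrt2\min(1,(4s\omega)^{-p})$.

**Slow modes.** Let $b_0$ be the $p$-fold convolution of the indicator of $\{0,\dots,s-1\}$, and let $b_j$ be its translate by $js$ sites. Let $P$ project onto the closed span of these splines, taken on both Majorana modes of each site. It commutes with $J$. We claim that

$$\|h'P\|\le C/s,\qquad\|(1+s|h|)(1-P)\Delta\|_1\le C2^{-p},\tag{8}$$

where the trace norm is taken in any one Bloch fibre of the translation by $s$ sites.

If $s=1$, then $P=1$ and the claim is immediate. Otherwise a fibre is spanned by $s$ plane waves $e_l$, each with two components. Order them by increasing $\omega_l$, so that $l/s\le\omega_l\le\pi(l+1)/(2s)$ for $0\le l<s$. Since $|\hat b_0(k)|=|\sin(sk/2)/\sin(k/2)|^p$, the operator $P$ projects onto a vector $v$ with $|v_l/v_0|=(\omega_0/\omega_l)^p$. Therefore

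$$\frac{\|\omega v\|^2}{\|v\|^2}\le\omega_0^2\sum_l(\omega_0/\omega_l)^{2p-2}\le\frac C{s^2},$$

which is the first bound.

It follows that $n_l:=\|(1+s|h|)(1-P)e_l\|\le C(l+1)$. The trace norm in (8) is at most $2\sum_ln_l\|\Delta_l\|$, where $\Delta_l$ is the symbol at $e_l$. There are three contributions to bound.

- For $l\ge1$ we have $\|\Delta_l\|\le\sqrt2(4l)^{-p}$, so these terms sum to at most $C4^{-p}$.
- If $s\omega_0\ge\frac12$, then $\|\Delta_0\|\le\sqrt2\,2^{-p}$.
- If $s\omega_0<\frac12$, then $|v_l/v_0|\le(2l)^{-p}$. Since $(1-P)e_0=-\sum_{l\ge1}(v_l/v_0)(1-P)e_l$, we get $n_0\le C2^{-p}$.

This proves (8).

Let $\tau$ denote the trace per $s$ sites, which is the average of the traces over fibres. We have $\frac12\tau(h'^T\Delta)=s\varepsilon_V$ and $\Delta-P\Delta P=(1-P)\Delta+P\Delta(1-P)$. So (8) gives

$$\tfrac12\tau(h'^TP\Delta P)\ge s\varepsilon_V-C2^{-p}/s.\tag{9}$$

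**One block.** Put $M=2^p$. Let $P_B$ project onto the span $K$ of $b_p,\dots,b_M$. Let $P_{\rm far}$ project onto the span of the splines whose index is at least $6p$ away from this range.

Splines whose indices differ by at least $6p$ are more than $ps$ sites apart, even after $V$ is applied. Hence $P_BP_{\rm far}=P_Bh'P_{\rm far}=0$, and $P-P_B-P_{\rm far}$ is a projection of rank $O(p)$.

Let $P_j$ project onto the orthogonal complement of $\overline{\operatorname{span}}\{b_i:i<j\}$ in $\overline{\operatorname{span}}\{b_i:i\le j\}$. These projections have rank two, are translates of each other, and sum to $P$. Consequently $\operatorname{tr}(P_jA)=\tau(A)$ for every $s$-periodic $A=PAP$. Moreover, $b_j$ is orthogonal to all $b_i$ with $i\le0$ once $j\ge p$. So $P_1+\dots+P_M-P_B$ is a projection of rank $2(p-1)$.

Write $A=Ph'^TP$, which has norm at most $C/s$. The two rank estimates give

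$$M\tau(AP\Delta P)=\operatorname{tr}(P_BAP\Delta P)+O(p/s)=\operatorname{tr}(h'^TP_B\Delta P_B)+O(p/s).\tag{10}$$

**A pure state on the block.** Let $\Gamma_B=P_BG'P_B$. Split $1-P_B$ into $1-P$, $P_{\rm far}$ and the remainder of rank $O(p)$. By (8) and Lemma 3,

$$\operatorname{tr}(P_B-\Gamma_B^T\Gamma_B)=\|(1-P_B)G'P_B\|_2^2\le CM4^{-p}+C\log M+Cp\le Cp .$$

Replace the singular values of $\Gamma_B$ by one in its antisymmetric normal form, and flip one mode if this is needed for even parity. The result is the covariance $\hat\Gamma$ of an even pure Gaussian state $\Phi$ on $K$, with $\|\hat\Gamma-\Gamma_B\|_1\le Cp$.

Apply Gram–Schmidt to $b_p,\dots,b_M$ in this order, to obtain a chain of fermionic modes. At a cut of this chain, the left space is spanned by the splines up to some $b_j$. The right space contains the splines from $b_{j+6p}$ onwards, whose span has codimension $O(p)$ in it. Lemma 3 therefore bounds the trace norm of the off-diagonal block of $\hat\Gamma$ by $Cp$.

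By the mode decomposition of [20], $\Phi$ is locally equivalent to a product of pairs $\cos\theta_i|00\rangle+\sin\theta_i|11\rangle$, where the $\sin2\theta_i$ are the doubly degenerate singular values of that block. Its Schmidt coefficients thus have sum

$$\Sigma=\prod_i(1+\sin2\theta_i)^{1/2}\le2^{Cp}.$$

The squared coefficients beyond the largest $r$ sum to at most $\Sigma^2/r$. Lemma 1 of [9] provides an MPS of bond dimension $r$ whose squared error is at most twice the sum of these tails over all cuts. Take $r=2^{O(p)}$ large enough, project onto even parity and normalize. This gives an even state $\Phi'$ of bond dimension $2^{O(p)}$ with $\|\Phi'-\Phi\|\le1/M$. Its covariance $\Gamma'$ satisfies $\|\Gamma'-\hat\Gamma\|\le2/M$, and so

$$\|\Gamma'-\Gamma_B\|_1\le Cp.\tag{11}$$

**The network.** Let $\Omega$ be the state with covariance $J$ on $K$. Choose the phase of $\Phi'$ so that $\langle\Omega|\Phi'\rangle$ is real, and let $\xi$ be the unit vector along $\Omega-\Phi'$. The reflection $W=1-2|\xi\rangle\langle\xi|$ maps $\Omega$ to $\Phi'$; we take $W=1$ if the two states coincide. It is an even unitary in the algebra generated by the Majorana operators of $K$, and it has Schmidt rank $2^{O(p)}$ across every Gram–Schmidt cut.

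Repeat the block with period $(M+6p)s$, omitting blocks near the ends of the chain, and set

$$U=\prod_{\rm blocks}VWV^\dagger.$$

The factors are even and are supported on disjoint intervals, so a physical cut meets at most one of them.

At such a cut, let $b_j$ be the last spline for which $Vb_j$ lies entirely on the left. Then $Vb_i$ lies entirely on the right for $i\ge j+6p$. Decompose $W$ across the Gram–Schmidt cut after $b_j$. Expand each right factor in the $2^{O(p)}$ monomials of the $O(p)$ Majorana modes that are orthogonal to all these left and right splines. After conjugation by $V$, each of these modes is a sum of a left and a right Majorana operator, which costs another factor $2^{O(p)}$. Jordan–Wigner strings cost a constant factor. So $U$ has bond dimension $2^{O(p)}$.

**The energy.** The joint state is $V\prod W|+\rangle^{\otimes n}$. Each block lowers the energy of the circuit by $\frac12\operatorname{tr}(h'^TP_B(\Gamma'-J)P_B)$. By (8)–(11), this is at least $Ms\varepsilon_V-Cp/s$. The remaining error per period is at most $6ps\varepsilon_V+Cp/s\le Cp/s$. Per site it is at most $Cp/(Ms^2)\le Cp^32^{-p}d^{-2}$. ∎

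## 4. Methodology

For a depth $d$ and an accuracy parameter $t\ge0$, the staircase TN-VQE is built as follows.

**1. Fix the scale of the circuit.** Take $p=2$ and $\nu=2\lfloor d/4\rfloor+1$. Then $2(\nu-1)\le d$ and $\nu\ge d/3$.

**2. Place the poles.** Take the values $\mu=2^j/\nu$ for $-t\le j\le t$, each repeated $t$ times. Thus $m=t(2t+1)$.

**3. Construct the target state.** Form $R$ from Equation (4), and factor $D^2(1-R)/(1-\omega)$ to obtain $O(z)$ (see Section 3.4).

**4. Read off the angles.** The first bracket of Equation (7) gives the network, and the remaining factors give the circuit.

**5. Measure.** Expand $U^\dagger HU$ in Pauli strings and measure them on the circuit (see Section 5).

## 5. Implementation, Consistency Checks and Validation

Steps 1–4 do not depend on $n$ and need no variational search. Their output can also initialize the joint optimization of [1]. Any optimizer that does not increase the energy then keeps the error bound.

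For a Gaussian network, $U^\dagger HU$ is quadratic in the Majorana operators. It therefore has at most $n(2n-1)$ Pauli strings, whatever the bond dimension. The squared coefficients sum to $2n-1$, so their absolute values sum to at most $2n^{3/2}$. Sampling strings in proportion to these absolute values estimates $E$ to accuracy $\delta$ with $O(n^3/\delta^2)$ shots.

Two analytic checks are available.

- For $\nu=1$ and $m=0$, Equation (4) gives $R=\omega$. Equation (6) then gives $4/\pi-1$, which is the exact error of $|+\rangle^{\otimes n}$.
- Both networks are exactly unitary. The only truncation is applied to the state $\Phi$, before the reflection is formed. Hence $U^\dagger HU$ has the spectrum of $H$.

## 6. Results

**Theorem 1.** *There are absolute constants $0<a\le b$ such that, for all $d,\chi\ge1$,*

$$c\,d^{-2}\chi^{-b}\le\varepsilon(d,\chi)\le C\,d^{-2}\chi^{-a}.$$

*Proof.* For the upper bound, take the largest $p$ with $2^{Cp}\le\chi$ in Lemma 6. If there is no such $p\ge6$, then $\chi$ is bounded and the circuit alone suffices.

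For the lower bound, we show that a low energy forces more mutual information than Lemma 4 allows. Let $\mathcal B=\{x-d+1,\dots,x+d\}$. Given a profile on the integers $u>d$, place it on the odd Majorana modes of the sites $x+1-u$ to form $f$. Place it on the even modes of the sites $x+u$ to form $g$. By (1), the kernel of $G$ between these modes is

$$\frac1{\pi(u+u'-\frac12)}.\tag{12}$$

Fix an integer $K\ge e^{65}$ and an even integer $m$. For $1\le j\le m$, let $f_j,g_j$ have the normalized profile $u^{-1/2}$ on $dK^{j-1}<u\le dK^j$. We have $\sum1/u\le\log K$ on this range. Comparing the double sum with an integral in the variables $\log u$ and $\log u'$ gives

$$f_j^TGg_j\ge\frac1{\pi\log K}\int_{\mathbb R}\frac{\log(K/2)-|v|}{2\cosh(v/2)}\,dv\ge\frac{\log(K/2)-8/\pi}{\log K}\ge0.95 .$$

Let $n$ be large, and suppose that $4(d^2K^{2m}\epsilon)^{1/4}\le0.05$, with $\epsilon$ as in Lemma 2. That lemma gives a position $x$ at which $S=\sum_ji\gamma(f_j)\gamma(g_j)$ has expectation at least $0.9m$.

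We can write $S=\Pi_{\mathcal B}\tilde S$ with $\tilde S=\sum_j\eta_j\otimes\eta'_j$. Here the $\eta_j$ are anticommuting Hermitian unitaries on $\mathcal A$, and the $\eta'_j$ are anticommuting Hermitian unitaries on $\mathcal C$. In particular, $\langle|\tilde S|\rangle=\langle|S|\rangle\ge0.9m$.

The monomials $\eta_T=\prod_{j\in T}\eta_j$ form an orthogonal basis of a matrix algebra of size $2^{m/2}$. Since purity is at most one, $\sum_T|\langle\eta_T\rangle|^2\le2^{m/2}$ in every state, and likewise for $\eta'_T$. In the product of the two marginals, the Cauchy–Schwarz inequality gives

$$\langle e^{\pm\lambda\tilde S}\rangle\le(\cosh\lambda)^m\sum_T|\langle\eta_T\rangle||\langle\eta'_T\rangle|\le(\sqrt2\cosh\lambda)^m .$$

Measuring $|\tilde S|$ cannot increase the relative entropy to this product state. The Gibbs variational inequality with $\lambda=3/2$ therefore yields

$$I(\mathcal A:\mathcal C)\ge0.9\lambda m-m\log(\sqrt2\cosh\lambda)-\log2\ge m/7-\log2 .$$

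For $m=2\lceil14\log\chi+3\rceil$ this contradicts Lemma 4(a). Hence $\epsilon\ge80^{-4}d^{-2}K^{-2m}$, which proves the lower bound with $b=56\log K$. ∎

**Theorem 2.** *The Ansatz of Section 4, with $4t(2t+1)$ staircase layers, has limiting error per site at most $C2^{-t}d^{-2}$. Moreover, for all $d,\chi\ge1$,*

$$c\,d^{-2}e^{-C\sqrt{\log\chi}}\le\varepsilon_G(d,\chi)\le C\,d^{-2}e^{-c\sqrt{\log\chi}}.$$

*The lower bound allows arbitrary, non-Gaussian circuits.*

*Proof.* Every $\mu\in[2^{-t}/\nu,2^t/\nu]$ is within a factor $\sqrt2$ of one of the values in Step 2. For that value, $|\mu_j^2-\mu^2|/(\mu_j^2+\mu^2)\le\frac13$. Hence $Q(-\mu^2)\ge9^t$ on this interval.

For larger $\mu$, we have $Q(-\mu^2)\ge(\nu\mu/\pi)^2\ge4^t/\pi^2$. This follows from the first factor of $\kappa$ if $\nu\ge3$, and from the factor $1+\mu^2$ if $\nu=1$. For smaller $\mu$ we use $Q(-\mu^2)\ge1$. Altogether,

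$$\mathcal I(\omega)\le\frac{2^{-t}}{\nu\omega}+\pi^24^{-t}.$$

By (2) with $p=2$, the integral (3) is at most $C2^{-t}\nu^{-2}$. Taking the largest $t$ with $4t(2t+1)\le\log_2\chi$ proves the upper bound.

For the lower bound, put $N=\lfloor2\log_2\chi\rfloor+3$ and $\theta=N^{-1/2}$. Define $\zeta_1=2$ and $\zeta_{i+1}=\lceil e^\theta\zeta_i\rceil$, so that $\zeta_N\le(N+1)e^{\sqrt N}$. Let $L=t'd$, with an integer $t'$ to be chosen, and let $\mathcal B=\{x-L+1,\dots,x+L\}$. For $1\le i\le N$, form $f_i,g_i$ as before from the normalized constant profile on $(\zeta_i-1)L<u\le\zeta_iL$. Both families are orthonormal.

Write (12) as a Laplace integral, and use $\sum_{u=1}^Le^{-vu}\ge Le^{-vL}$. For real $c_i$ this gives

$$\sum_{i,j}c_ic_j\,f_i^TGg_j\ge\frac L\pi\int_0^\infty\Big(\sum_ic_ie^{-v\zeta_iL}\Big)^2dv=\frac1\pi\sum_{i,j}\frac{c_ic_j}{\zeta_i+\zeta_j}.$$

The inverse of this Cauchy matrix has diagonal entries

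$$2\zeta_i\prod_{j\ne i}\Big(\frac{\zeta_i+\zeta_j}{\zeta_i-\zeta_j}\Big)^2\le2\zeta_N\prod_{l\ge1}\coth^4\frac{\theta l}2\le2\zeta_Ne^{\pi^2/\theta},$$

where we used $\int_0^\infty\log\coth(v/2)\,dv=\pi^2/4$. Bounding the norm of the inverse by its trace, we find that all singular values of $(f_i^TGg_j)$ are at least $\delta=e^{-C\sqrt N}$.

Choose $t'=O(\sqrt N)$ with $2^{-t'/2}\le\delta/2$. By Lemma 4(b), the smallest singular value of $(f_i^T\Gamma g_j)$ is at most $\delta/2$. So $\sum_{i,j}|f_i^T(G-\Gamma)g_j|\ge\delta/2$ at every position $x$ where the vectors fit in the chain. Lemma 2 now gives $\delta/2\le4N^2(L^2\epsilon)^{1/4}$. Hence $\epsilon\ge d^{-2}e^{-C\sqrt N}$. ∎

These bounds give a direct comparison with the networks in earlier work.

**Corollary 3.** *Let $F$ exceed an absolute constant. For every $d$, an error per site of $1/(Fd^2)$ has the following cost.*

| Network | Cost |
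|---|---|
| Brick-wall, with arbitrary gates | $\Omega(d\sqrt F)$ layers are necessary |
| Staircase | $\Theta(\log^2F)$ layers are necessary and sufficient |
| General unitary MPO | $\log\chi=\Theta(\log F)$ is necessary and sufficient |

*Proof.* A circuit of depth $d$ followed by $\ell$ brick-wall layers is a circuit of depth $d+\ell$. Theorem 1 with $\chi=1$ bounds its error below by $c(d+\ell)^{-2}$. The other rows follow from Theorems 2 and 1. ∎

The local tensors of [1] are tensor products of one-qubit rotations. Read as gates, they have $\chi=1$. They can improve a circuit with a restricted gate set, but they cannot improve the scaling $d^{-2}$.

## 7. Conclusion

For the critical Ising chain, the gain in accuracy from TN-VQE persists in the thermodynamic limit, and it multiplies the gain from circuit depth. It is polynomial in the bond dimension for general unitary MPOs, and $\exp(\Theta(\sqrt{\log\chi}))$ for matchgate networks. The staircase network attains the matchgate rate with explicit angles and a polynomial measurement cost. It needs exponentially fewer layers than any brick-wall network of the same accuracy.

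The exponents $a$ and $b$ have not been optimized and do not coincide. We do not know an efficient measurement scheme for the non-Gaussian network of Lemma 6. The model is classically solvable, so the results compare Ansätze and imply no quantum advantage. They concern the attainable energy and an explicit initialization. Convergence from random angles, including the barren-plateau question raised in [1], is not addressed.

## References

[1] C. Ferreira Cores, K. Kristjuhan, M. N. Jones, A joint optimization approach of parameterized quantum circuits with a tensor network, arXiv:2402.12105.

[2] J. Huang, W. He, Y. Zhang, Y. Wu, B. Wu, X. Yuan, Tensor-network-assisted variational quantum algorithm, arXiv:2212.10421.

[3] Z.-X. Shang, M.-C. Chen, X. Yuan, C.-Y. Lu, J.-W. Pan, Schrödinger-Heisenberg variational quantum algorithms, Phys. Rev. Lett. 131, 060406 (2023).

[4] C. Bravo-Prieto, J. Lumbreras-Zarapico, L. Tagliacozzo, J. I. Latorre, Scaling of variational quantum circuit depth for condensed matter systems, arXiv:2002.06210.

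[5] H. Dreyer, M. Bejan, E. Granet, Quantum computing critical exponents, Phys. Rev. A 104, 062614 (2021).

[6] B. Jobst, A. Smith, F. Pollmann, Finite-depth scaling of infinite quantum circuits for quantum critical points, arXiv:2203.11975.

[7] J. T. Schneider, C. Tabares, A. González-Tudela, L. Tagliacozzo, Universal scaling framework for parameterized quantum evolutions at criticality, arXiv:2607.22863.

[8] F. Pollmann, S. Mukerjee, A. M. Turner, J. E. Moore, Theory of finite-entanglement scaling at one-dimensional quantum critical points, Phys. Rev. Lett. 102, 255701 (2009).

[9] F. Verstraete, J. I. Cirac, Matrix product states represent ground states faithfully, Phys. Rev. B 73, 094423 (2006).

[10] A. Franco-Rubio, J. I. Cirac, Gaussian matrix product states cannot efficiently describe critical systems, arXiv:2204.02478.

[11] K. Marwaha, The QAOA on the ring of disagrees, arXiv:2606.29562.

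[12] U. Kol, M. Ben-Shahar, K. Sulimany, D. Englund, A machine-verified proof of a quantum-optimization conjecture, arXiv:2606.29687.

[13] E. Jiang, Preparation of $L$-qubit TFIM ground states can be done in $L/2$ layers of VQCS, arXiv:2612.25459.

[14] D. J. Newman, Rational approximation to $|x|$, Michigan Math. J. 11, 11 (1964).

[15] J. I. Cirac, R. Trivedi, Efficient representations by PEPS: critical free-fermion and chiral topological states, arXiv:2611.17936.

[16] J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly, V. B. Scholz, Rigorous free-fermion entanglement renormalization from wavelet theory, Phys. Rev. X 8, 011003 (2018).

[17] V. Bach, J.-M. Barbaroux, B. Helffer, H. Siedentop, On the stability of the relativistic electron-positron field, Commun. Math. Phys. 201, 445 (1999).

[18] C. H. Bennett, A. W. Harrow, D. W. Leung, J. A. Smolin, On the capacities of bipartite Hamiltonians and unitary gates, IEEE Trans. Inf. Theory 49, 1895 (2003).

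[19] V. P. Potapov, The multiplicative structure of $J$-contractive matrix functions, Amer. Math. Soc. Transl. (2) 15, 131 (1960).

[20] A. Botero, B. Reznik, BCS-like modewise entanglement in fermion Gaussian states, Phys. Lett. A 331, 39 (2004).
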